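\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{bracket}{\medskipamount}{\medskipamount}{\itshape}{}{\bfseries}{.}{.5em}
  {\thmname{#1}\thmnumber{ #2}\thmnote{ [#3]}}
\newtheoremstyle{bracketrm}{\medskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{.}{.5em}
  {\thmname{#1}\thmnumber{ #2}\thmnote{ [#3]}}
\theoremstyle{bracket}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}[section]
\theoremstyle{bracketrm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[fact]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lastremark}[fact]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
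\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Wt}{Wt}

\title{\bf The $S^1$-fixed components of Quot-schemes and their\\
normal bundles from Grothendieck's embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rotation of $\CP^1$ acts on the Quot-schemes of the trivial bundle.
Lian, Liu, Liu, and Yau determined the fixed components, their tangent weights,
and the equivariant Euler classes of the normal bundles to the components that
enter the mirror principle. We give a short proof of all three results by linear
algebra. In Grothendieck's Grassmannian, a fixed point is a pair of flags placed
back to back, and a tangent vector is freely specified by three blocks of a
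matrix. The Euler class is then a product over the boxes of two Young diagrams.
The argument applies to every fixed component. The block rule of the original
paper and the closed formula of Bertram, Ciocan-Fontanine, and Kim follow by
rearranging the product.
\end{abstract}

\noindent{\small MSC number 2020: 14N35, 14D20, 14M15, 55N91.}

\setcounter{section}{-1}
\section{Introduction and outline.}

\subsection*{Introduction.}

Let $\cQ_d$ be the Quot-scheme that compactifies the space of degree-$d$ maps
from $\CP^1$ to $\Gr_r(\C^n)$. In order to apply the mirror principle to
Grassmannians, Lian, Liu, Liu, and Yau \cite{LLLY} proved three theorems about
the $S^1$-action on $\cQ_d$. The fixed components are fiber products of two flag
manifolds (their Theorem 2.1.9). The tangent weights form an explicit union of
intervals (their Theorem 2.2.1). For the \emph{distinguished} components, on
which the quotient sheaf has no torsion at $\infty$, the equivariant Euler class
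of the normal bundle is a product determined by a Young diagram (their Theorem
3.3.3). These are proved again here as Theorem~\ref{thm:components},
Theorem~\ref{thm:weights}, and Corollary~\ref{cor:blocks}. The last is a special
case of a formula for all components (Theorem~\ref{thm:euler}).

The proof in \cite{LLLY} uses normal forms of polynomial matrices, a reduction
to split subsheaves, and the Borel--Hirzebruch theory of homogeneous bundles.
The simplest later proof known to us is that of Bertram, Ciocan-Fontanine, and
Kim \cite[Sec.~1]{BCK}, for the distinguished components. They split the
subsheaves into line bundles and build a family of subsheaves over a flag
manifold by iterated elementary modifications. They then compare in $K$-theory a
four-term Euler sequence for $\cQ_d$, which has an $R^1\pi_*$ term, with an
Euler sequence for the flag manifold, and obtain a quotient of Euler classes.
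For hyper-Quot-schemes and quasimap spaces see \cite{LLY}, \cite[Sec.~7.2]{Ok},
and \cite{We}. Monomial bases of the tangent spaces at the isolated fixed points
of a larger torus are given in \cite[Sec.~1]{BCS}, which builds on \cite{Str}.

Much of the work in \cite{LLLY} and \cite{BCK} lies in passing from a single
fixed point to a whole component. We let Grothendieck's embedding of $\cQ_d$ in
a Grassmannian do this. On a fixed component it is the standard embedding of
pairs of flags in a product of Grassmannians, so no family of sheaves has to be
built. Its differential turns tangent vectors into matrices, and three blocks of
these matrices give an isomorphism of the tangent bundle with a sum of
tautological bundles (Proposition~\ref{prop:tangent}). The Euler class is read
off with no cancellation. Normal forms, the splitting theorem on $\CP^1$,
homogeneous bundles, Euler sequences, and $K$-theory are not used. The only
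inputs are the general Facts~\ref{fact:quot} and~\ref{fact:circle}.

Several ingredients are borrowed, although we prove what we need of them.
Describing an invariant sheaf by two chains of subspaces is the Rees
construction, as in Klyachko \cite{Kl}. The division of a tangent space into
three summands is from \cite[Sec.~2.2]{LLLY}. Taking the orthogonal complement
of $zM$ in $M$ as the generators of a module $M$ is the wandering-subspace device
of operator theory \cite{Ha}. Grassmannian embeddings of $\cQ_d$ are already
used in \cite{Str}. The contribution of this note is to obtain both the
components and their normal bundles directly from such an embedding.

\subsection*{Outline.}
{\small
\begin{quote}
1. Background and notation.

2. The $S^1$-action seen in the Grassmannian.\\
\hspace*{1.5em}2.1 The fixed components.\\
\hspace*{1.5em}2.2 The tangent bundle along a fixed component and its weights.

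3. The equivariant Euler class of the normal bundle.\\
\hspace*{1.5em}3.1 A product over the boxes of two Young diagrams.\\
\hspace*{1.5em}3.2 The distinguished components.

4. Two examples.
\end{quote}}

\section{Background and notation.}

This section fixes the notation and states the standard results that are assumed.

\medskip
\noindent$\bullet$ {\bf Subsheaves of the trivial bundle.}
Let $V=\C^n$ and $\cE^n=V\otimes\cO_{\CP^1}$, and let $z$ be the coordinate on
$\CP^1$. A coherent subsheaf $\cV\subset\cE^n$ is given by its sections on the
two standard charts. These are a $\C[z]$-submodule $M_0\subset V[z]$ and a
$\C[z^{-1}]$-submodule $M_\infty\subset V[z^{-1}]$, subject only to
\begin{equation}\label{eq:glue}
 M_0[z^{-1}]=M_\infty[z]\quad\text{in }V[z,z^{-1}].
\end{equation}
We take $\cO(N)=\cO(N\cdot\infty)$. Thus $H^0(\cE^n(N))$ is the space
$V[z]_{\le N}$ of polynomials of degree at most $N$, and
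$H^0(\cV(N))=M_0\cap z^NM_\infty$.

\medskip
\noindent$\bullet$ {\bf The Quot-scheme and Grothendieck's embedding.}
(See \cite{Gr}, \cite[Sec.~2.2]{HL}, and \cite{Str}.)
Fix $1\le r\le n$ and $d\ge0$. The Quot-scheme $\cQ_d$ parameterizes the
subsheaves $\cV\subset\cE^n$ of rank $r$ with $\deg(\cE^n/\cV)=d$.

\begin{fact}[Quot-scheme]\label{fact:quot}
$\cQ_d$ is smooth and projective, and its tangent space at $\cV$ is
$\Hom(\cV,\cE^n/\cV)$. For all large $N$, one has $H^1(\cV(N))=0$ for every
$\cV\in\cQ_d$, and
\[
 \iota:\ \cV\longmapsto K:=H^0(\cV(N))\ \subset\ P:=V[z]_{\le N}
\]
is a closed embedding of $\cQ_d$ in a Grassmannian $\Gr(P)$ of subspaces of $P$.
\end{fact}

The tangent vector $f:\cV\to\cE^n/\cV$ is the first-order deformation
$\{s+\varepsilon s': s\in\cV,\ s'\bmod\cV=f(s)\}$ of $\cV$. Twisting and taking
sections shows that $d\iota(f)\in\Hom(K,P/K)$ is the map induced by $f$ from $K$
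to $P/K=H^0((\cE^n/\cV)(N))$.

\medskip
\noindent$\bullet$ {\bf Circle actions and Euler classes.}
(See \cite[Ch.~VI]{Br}, \cite[Sec.~21]{BT}, and \cite{AB}.)
A vector has \emph{weight} $w$ if $t\in S^1$ multiplies it by $t^w$. Let
$\hbar\in H^2_{S^1}(\mathrm{pt})$ be the Euler class of the representation of
weight one. The generator called $\alpha$ in \cite{LLLY} is $-\hbar$.

\begin{fact}[normal bundle and Euler class]\label{fact:circle}
Let $S^1$ act holomorphically on a compact complex manifold $X$, and let $F$ be
a fixed component.
\begin{itemize}
\item[\rm(1)] $TF$ is the weight-zero part of $TX|_F$. Hence the normal bundle
 of $F$ is the sum of the parts of nonzero weight.
\item[\rm(2)] Any finite set of complex vector bundles on $F$ splits into line
 bundles after a pull-back that is injective on cohomology.
\item[\rm(3)] The equivariant Euler class $e_{S^1}$ is multiplicative. For a
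 line bundle $L$ of weight $w$ over a base with trivial action, it is
 $c_1(L)+w\hbar$.
\end{itemize}
\end{fact}

\noindent$\bullet$ {\bf Conventions.}
\begin{itemize}
\item[(1)] $S^1$ acts on sections by $(t\cdot s)(z)=s(t^{-1}z)$, and thereby on
 $\cQ_d$ and $\Gr(P)$. The map $\iota$ is equivariant. For subspaces
 $X,Y\subset V$, the space $\Hom(z^pX,z^qY)$ has weight $p-q$.
\item[(2)] $V$ has its standard Hermitian product, and $V[z,z^{-1}]$ is the
 orthogonal sum of the copies $z^pV$. For $Y\subset X$, the orthogonal complement
 of $Y$ in $X$ is written $X\ominus Y$. For $W\subset V$ we put
 $W^\perp=V\ominus W$.
\item[(3)] We fix $N=2m$, with $m\ge d$ large enough for Fact~\ref{fact:quot}.
\end{itemize}

\section{The $S^1$-action seen in the Grassmannian.}

We first locate the fixed points in $\Gr(P)$ and then the tangent vectors at
those points.

\subsection{The fixed components.}

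\begin{lemma}[invariant subsheaves]\label{lem:chains}
The $S^1$-invariant subsheaves $\cV\subset\cE^n$ correspond bijectively to the
pairs of chains $A_0\subset A_1\subset\cdots$ and $B_0\subset B_1\subset\cdots$
of subspaces of $V$ that have the same union $W$, by
\[
 M_0=\bigoplus_{p\ge0}z^pA_p,\qquad M_\infty=\bigoplus_{p\ge0}z^{-p}B_p.
\]
The sheaf $\cV$ equals $W\otimes\cO$ away from $0$ and $\infty$, and
\begin{equation}\label{eq:quotient}
 \cE^n/\cV=\cF_0\oplus\cF_\infty\oplus(W^\perp\otimes\cO),
\end{equation}
where $\cF_0$ and $\cF_\infty$ are supported at $0$ and $\infty$ and have spaces
of sections $\bigoplus_{p\ge0}z^p(W/A_p)$ and $\bigoplus_{p\ge0}z^{-p}(W/B_p)$.
\end{lemma}

\begin{proof}
The spaces $z^pV$ have distinct weights. So a subspace of $V[z]$ is invariant
exactly when it has the form $\bigoplus z^pA_p$, and it is then a submodule
exactly when $A_p\subset A_{p+1}$ for all $p$. The same holds at $\infty$. The
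two sides of \eqref{eq:glue} are the Laurent polynomials with coefficients in
$\bigcup A_p$ and in $\bigcup B_p$, so \eqref{eq:glue} says that the unions agree.
Finally, $\cV$ lies in the first summand of
$\cE^n=(W\otimes\cO)\oplus(W^\perp\otimes\cO)$, which gives \eqref{eq:quotient}.
\end{proof}

\begin{definition}[type]
Let $\dim W=r$. The \emph{type} of $\cV$ is the pair of sequences
$\alpha=(\alpha_1\le\dots\le\alpha_r)$ and $\beta=(\beta_1\le\dots\le\beta_r)$ of
non-negative integers defined by
\[
 \dim A_p=\#\{j:\alpha_j\le p\},\qquad \dim B_p=\#\{j:\beta_j\le p\}.
\]
A pair $(\alpha;\beta)$ is \emph{admissible} if $\sum\alpha_j+\sum\beta_j=d$.
We put $A_p=B_p=0$ for $p<0$.
\end{definition}

The chains $(A_p)$ with a given $\alpha$ form the flag manifold
$\Fl_\alpha:=\Fl_{j_1,\dots,j_s,r}(\C^n)$, where $j_1<\dots<j_s$ are the indices
$j$ with $\alpha_j<\alpha_{j+1}$. The union $W$ is the image of the chain in
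$\Gr_r(\C^n)$.

Since $\sum_{p\ge0}\dim W/A_p=\sum\alpha_j$, and likewise for $\beta$,
\eqref{eq:quotient} shows that $\cV$ lies in $\cQ_d$ exactly when its type is
admissible. In that case $A_p=B_p=W$ for $p\ge m$. Therefore
$K=\iota(\cV)=\bigoplus_pz^p(A_p\cap B_{N-p})$ is
\begin{equation}\label{eq:K}
 K=A_0\oplus zA_1\oplus\dots\oplus z^{m-1}A_{m-1}\oplus z^mW\oplus
   z^{m+1}B_{m-1}\oplus\dots\oplus z^NB_0.
\end{equation}
The right side defines a closed embedding of
$\Fl_\alpha\times_{\Gr_r(\C^n)}\Fl_\beta$ in $\Gr(P)$. Indeed, the fiber product
is cut out by incidence conditions in a product of Grassmannians of the spaces
$z^pV$, and taking direct sums embeds that product in $\Gr(P)$. As $\iota$ is
also a closed embedding, the fixed points of type $(\alpha;\beta)$ form a closed
subvariety $F_{\alpha;\beta}\subset\cQ_d$ isomorphic to the fiber product. It is
connected, being a bundle of products of flag manifolds over $\Gr_r(\C^n)$.
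These subvarieties are disjoint and finite in number. We have proved:

\begin{theorem}[fixed components]\label{thm:components}
The connected components of the $S^1$-fixed locus of $\cQ_d$ are the varieties
\[
 F_{\alpha;\beta}\ \simeq\ \Fl_\alpha\times_{\Gr_r(\C^n)}\Fl_\beta,
\]
one for each admissible pair $(\alpha;\beta)$.
\end{theorem}

\subsection{The tangent bundle along a fixed component and its weights.}

Fix $F=F_{\alpha;\beta}$, and use the letters $A_p$, $B_p$, $W$ also for the
tautological bundles on $F$. Define
\begin{align*}
 G_0&=\bigoplus_{p\ge0}z^p(A_p\ominus A_{p-1}),&
 H_0&=\bigoplus_{p\ge0}z^p(W\ominus A_p),\\
 G_\infty&=\bigoplus_{p\ge0}z^{-p}(B_p\ominus B_{p-1}),&
 H_\infty&=\bigoplus_{p\ge0}z^{-p}(W\ominus B_p).
\end{align*}
These are $C^\infty$ complex vector bundles of finite rank on $F$. At each
point, $G_0$ freely generates $M_0$ and $H_0$ is a complement to $M_0$:
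\begin{equation}\label{eq:free}
 M_0=\C[z]\otimes_\C G_0,\qquad W[z]=M_0\oplus H_0.
\end{equation}
In degree $p$ these equalities read $A_p=\bigoplus_{q\le p}(A_q\ominus A_{q-1})$
and $W=A_p\oplus(W\ominus A_p)$. The same holds at $\infty$.

\begin{proposition}[tangent bundle]\label{prop:tangent}
As $S^1$-equivariant $C^\infty$ complex vector bundles,
\[
 T\cQ_d|_F\ \simeq\ \Hom(G_0,H_0)\ \oplus\ \Hom(G_\infty,H_\infty)\ \oplus\
 \Hom(zH_0\oplus W\oplus z^{-1}H_\infty,\,W^\perp).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:quotient}, a tangent vector at $\cV\in F$ is a triple
$f=(f_0,f_\infty,\varphi)$ of homomorphisms from $\cV$ to $\cF_0$, $\cF_\infty$,
and $W^\perp\otimes\cO$.

(a) The map $f_0$ is a $\C[z]$-linear map $M_0\to W[z]/M_0$. By \eqref{eq:free},
restriction to $G_0$ identifies such maps with $\Hom(G_0,H_0)$. In the same way
$f_\infty$ is an arbitrary element of $\Hom(G_\infty,H_\infty)$.

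(b) The map $\varphi$ is determined by its restriction to
$\CP^1-\{0,\infty\}$, which is a Laurent polynomial $\sum_wz^{-w}\varphi_w$ with
$\varphi_w\in\Hom(W,W^\perp)$. Such a polynomial extends over $0$ when it sends
each $z^pA_p$ into $W^\perp[z]$, and over $\infty$ when it sends each $z^{-p}B_p$
into $W^\perp[z^{-1}]$. So the necessary and sufficient conditions on the
$\varphi_w$ are
\[
 \varphi_{p+1}(A_p)=0\quad\text{and}\quad\varphi_{-p-1}(B_p)=0
 \qquad\text{for all }p\ge0.
\]
Regard $\varphi_w$ as a map $z^wW\to W^\perp$. Then the family $(\varphi_w)$ is an
arbitrary element of $\Hom(zH_0\oplus W\oplus z^{-1}H_\infty,W^\perp)$.

(c) Steps (a) and (b) give a linear isomorphism on each fiber, and it preserves
weights. It remains to see that it varies smoothly over $F$. By \eqref{eq:K},
$K$ contains $G_0$, $z^NG_\infty$, and $z^mW$, and
\[
 P/K\ \simeq\ P\ominus K=H_0\oplus z^NH_\infty\oplus W^\perp[z]_{\le N}.
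\]
This is the decomposition of $H^0((\cE^n/\cV)(N))$ induced by
\eqref{eq:quotient}, because $H_0\subset z^NM_\infty$ maps to zero in
$\cF_\infty(N)$ and $z^NH_\infty\subset M_0$ maps to zero in $\cF_0(N)$. Hence
the data in (a) and (b) are the three blocks
\[
 G_0\to H_0,\qquad z^NG_\infty\to z^NH_\infty,\qquad z^mW\to W^\perp[z]_{\le N}
\]
of the linear map $d\iota(f):K\to P\ominus K$. The last one is
$z^mv\mapsto\sum_wz^{m-w}\varphi_w(v)$. Each block is obtained from the bundle map
$d\iota$ by restricting to a subbundle of $F\times P$ and projecting orthogonally
onto another. So it is smooth in $(\cV,f)$.
\end{proof}

Now use Fact~\ref{fact:circle}(2) to write, after a pull-back,
\[
 A_p\ominus A_{p-1}=\bigoplus_{\alpha_j=p}L_j,\qquad
 B_p\ominus B_{p-1}=\bigoplus_{\beta_j=p}L'_j,\qquad
 W^\perp=\bigoplus_{k=r+1}^nL_k
\]
as sums of line bundles. Let
$Y(\alpha)=\{(i,p):1\le i\le r,\ 0\le p<\alpha_i\}$ be the set of boxes of the
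Young diagram of $\alpha$. Then
\[
 G_0=\bigoplus_{j=1}^rz^{\alpha_j}L_j,\qquad
 H_0=\bigoplus_{(i,p)\in Y(\alpha)}z^pL_i,
\]
and similarly at $\infty$. By Proposition~\ref{prop:tangent}, the pull-back of
$T\cQ_d|_F$ is the sum of the following line bundles, where $1\le j\le r<k\le n$.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|c}
 \text{summand}&\text{line bundle}&\text{range}&\text{weight}\\ \hline
 \Hom(G_0,H_0)&\Hom(L_j,L_i)&(i,p)\in Y(\alpha)&\alpha_j-p\\
 \Hom(G_\infty,H_\infty)&\Hom(L'_j,L'_i)&(i,p)\in Y(\beta)&p-\beta_j\\
 \Hom(zH_0,W^\perp)&\Hom(L_i,L_k)&(i,p)\in Y(\alpha)&p+1\\
 \Hom(W,W^\perp)&\Hom(L_i,L_k)&1\le i\le r&0\\
 \Hom(z^{-1}H_\infty,W^\perp)&\Hom(L'_i,L_k)&(i,p)\in Y(\beta)&-p-1
\end{array}
\end{equation}
The weights in the first row, in the second row, and in the last three rows are
the three systems of the next theorem.

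\begin{theorem}[tangent weights]\label{thm:weights}
At every point of $F_{\alpha;\beta}$, the $S^1$-weights of the tangent space of
$\cQ_d$, counted with multiplicity, are $\Wt_1\sqcup\Wt_2\sqcup\Wt_3$, where
\[
 \Wt_1=\bigsqcup_{i,j=1}^r(\alpha_j-\alpha_i,\,\alpha_j]\cap\Z,\qquad
 \Wt_2=\bigsqcup_{i,j=1}^r[-\beta_j,\,\beta_i-\beta_j)\cap\Z,
\]
and $\Wt_3$ consists of $n-r$ copies of
$\bigsqcup_{i=1}^r[-\beta_i,\alpha_i]\cap\Z$.
\end{theorem}

\section{The equivariant Euler class of the normal bundle.}

\subsection{A product over the boxes of two Young diagrams.}

Put $y_i=c_1(L_i)$ for $1\le i\le n$. Put $y'_i=c_1(L'_i)$ for $i\le r$ and
$y'_i=y_i$ for $i>r$. Thus $y$ and $y'$ are the Chern roots of the successive
quotients of the tautological flags on $\Fl_\alpha$ and $\Fl_\beta$. By
Fact~\ref{fact:circle}(1), the normal bundle is obtained from \eqref{eq:table} by
deleting the lines of weight zero. Multiplying the Euler classes of the remaining
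lines gives:

\begin{theorem}[Euler class]\label{thm:euler}
For every admissible pair, the normal bundle $\nu$ of $F_{\alpha;\beta}$ in
$\cQ_d$ satisfies
\[
 e_{S^1}(\nu)=E_\alpha(y,\hbar)\,E_\beta(y',-\hbar)
 \quad\text{in }H^*(F_{\alpha;\beta},\Z)[\hbar],
\]
where
\[
 E_\alpha(y,\hbar)=\prod_{(i,p)\in Y(\alpha)}\Bigg(
  \prod_{\substack{1\le j\le r\\ \alpha_j\ne p}}
     \big(y_i-y_j+(\alpha_j-p)\hbar\big)\,
  \prod_{k=r+1}^n\big(y_k-y_i+(p+1)\hbar\big)\Bigg).
\]
\end{theorem}

\subsection{The distinguished components.}

The distinguished components are the flag manifolds
$F_{\alpha;0}\simeq\Fl_\alpha$. For them $e_{S^1}(\nu)=E_\alpha(y,\hbar)$. We
rewrite this product in the two forms found in the literature.

In \cite[Sec.~3.2]{LLLY} a \emph{triangular block form} $\Delta_w$ is attached to
each power $z^{-w}$. It is a set of positions $(i,j)$ in a matrix with $r$
columns. We number its rows from $m_0+1$ to $n$, where $m_0$ is the number of
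zeros in $\alpha$; row $i$ there is row $i+m_0$ here. For $w\ne0$ the rule has two
steps. First, if $p=\alpha_j-w\ge0$, one fills in column $j$ the rows $i$ with
$(i,p)\in Y(\alpha)$. Second, if $w>0$, one fills every position below a filled
one. The second step adds the rows $i>r$ in exactly the columns with
$w\le\alpha_j$. Thus
\[
 \Delta_w=\{(i,j): i\le r,\ \alpha_j-\alpha_i<w\le\alpha_j\}\ \cup\
          \{(i,j): i>r,\ 0<w\le\alpha_j\}\qquad(w\ne0).
\]
In $E_\alpha$, substitute $w=\alpha_j-p$ in the first inner product and $w=p+1$
in the second. The factors are then indexed by these two sets, and we obtain
\cite[Theorem~3.3.3]{LLLY}.

\begin{corollary}[block form]\label{cor:blocks}
The normal bundle of $F_{\alpha;0}$ has equivariant Euler class
\[
 e_{S^1}(\nu)=\prod_{w\ne0}\ \prod_{(i,j)\in\Delta_w}(w\hbar+y_i-y_j).
\]
The inner product is the equivariant Euler class of the weight-$w$ summand of $\nu$.
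\end{corollary}

\begin{remark}
The weights that occur satisfy
$-\alpha_r\le-w\le\max\{\alpha_r-\alpha_1-1,0\}$. In \cite[Theorem~3.3.3]{LLLY}
this interval is printed for $w$. It should be read as the range of the exponent
of $z$, as in the examples of that paper.
\end{remark}

The formula of \cite[Sec.~1]{BCK}, whose Chern roots are $x_i=-y_i$, also follows.

\begin{corollary}[closed form]\label{cor:closed}
On $F_{\alpha;0}$ one has
\[
 e_{S^1}(\nu)\prod_{\alpha_i<\alpha_j}(-1)^{\alpha_j-\alpha_i-1}
   \big(y_i-y_j+(\alpha_j-\alpha_i)\hbar\big)
 =\prod_{j=1}^r\prod_{w=1}^{\alpha_j}(w\hbar-y_j)^n.
\]
\end{corollary}

\begin{proof}
The bundle $L_1\oplus\dots\oplus L_n$ is trivial, so $\prod_i(u+y_i)=u^n$. Hence
the right side is the product of the $w\hbar+y_i-y_j$ over $i\le n$, $j\le r$, and
$1\le w\le\alpha_j$. These factors agree with those of Corollary~\ref{cor:blocks}
when $i>r$ or $\alpha_i=\alpha_j$. Let $\delta=\alpha_j-\alpha_i>0$. At the
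position $(i,j)$, the class $e_{S^1}(\nu)$ lacks the factors $w\hbar+y_i-y_j$ with
$1\le w\le\delta$. At the position $(j,i)$, it has the extra factors
$-(w\hbar+y_i-y_j)$ with $1\le w\le\delta-1$. The factor displayed on the left
makes up the difference.
\end{proof}

\section{Two examples.}

In both examples $n=3$ and $r=2$. The class $y_3$ is the hyperplane class of
$\Gr_2(\C^3)\simeq\CP^2$. On $\Fl_{1,2}(\C^3)$ one has $y_i^3=0$ and
$\int y_1y_2^2=1$.

\begin{example}[degree 3, the distinguished components]
Theorem~\ref{thm:euler} gives, with one bracket for each box,
\begin{align*}
 E_{(0,3)}={}&\big[3\hbar\,(y_3-y_2+\hbar)\big]\,
   \big[(y_2-y_1-\hbar)\,2\hbar\,(y_3-y_2+2\hbar)\big]\\
  &\cdot\big[(y_2-y_1-2\hbar)\,\hbar\,(y_3-y_2+3\hbar)\big],\\[.5ex]
 E_{(1,2)}={}&\big[\hbar\,(y_1-y_2+2\hbar)(y_3-y_1+\hbar)\big]\,
   \big[(y_2-y_1+\hbar)\,2\hbar\,(y_3-y_2+\hbar)\big]\\
  &\cdot\big[\hbar\,(y_3-y_2+2\hbar)\big].
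\end{align*}
These agree with the two classes in \cite[Example~4.1]{LLLY}.
\end{example}

\begin{example}[degree 2, all components]
There are five fixed components. A point of $F_{0,1;0,1}$ is a plane $W$ with two
lines $A_0,B_0\subset W$. The lines may coincide, so this component is not
homogeneous under $\mathrm{GL}(3,\C)$. Its normal bundle has
\[
 e_{S^1}(\nu)=-\hbar^2(y_3-y_2+\hbar)(y_3-y'_2-\hbar).
\]
The inverse of $\hbar(y_3-y_2+\hbar)$ is $(y_3-y_1+\hbar)/(y_3+\hbar)^3$, which
pushes forward from $\Fl_{1,2}(\C^3)$ to $(y_3+\hbar)^{-3}$ on $\CP^2$. This and
Corollary~\ref{cor:closed} give the following values of $\int1/e_{S^1}(\nu)$:
\begin{align*}
 F_{0,1;0,1}:&\quad\int_{\CP^2}\frac1{(y_3+\hbar)^3(y_3-\hbar)^3}=-\frac3{\hbar^8},\\
 F_{1,1;0,0}:&\quad\int_{\CP^2}\frac{(\hbar-y_3)^3}{\hbar^9}=\frac3{\hbar^8},\\
 F_{0,2;0,0}:&\quad\int_{\Fl_{1,2}(\C^3)}
   \frac{-(y_1-y_2+2\hbar)}{(\hbar-y_2)^3(2\hbar-y_2)^3}=-\frac3{2\hbar^8}.
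\end{align*}
The other two components are obtained by exchanging $\alpha$ and $\beta$, which
changes the sign of $\hbar$ and so repeats the last two values. The five integrals
add up to $0=\int_{\cQ_2}1$, as the localization formula \cite{AB} requires.
\end{example}

\begin{lastremark}
The isomorphism of Proposition~\ref{prop:tangent} uses orthogonal complements and
is not claimed to be holomorphic. This does not affect the Euler class. Since
$F_{\alpha;\beta}$ is a tower of Grassmann bundles, its Chow ring equals its
cohomology ring, and Theorem~\ref{thm:euler} holds in
$A^*(F_{\alpha;\beta})[\hbar]$ as well.
\end{lastremark}

\end{document}
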